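\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\Cov}{Cov}

\title{Distribution of the modulus of continuity of Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the largest increment of a Brownian motion over all subintervals of $[0,1]$ of length at most $h$, that is, L\'evy's modulus of continuity. We find an elementary formula for its distribution function with a uniform error $o(h)$. The best earlier result was a first-order asymptotic formula of Zholud, containing a Pickands-type constant of unknown value. We prove that this constant equals $\sqrt2$. The proof rests on an exact formula for the law of the largest increment over the intervals that contain a given point. We also determine the limit law, with its constant, of the Cs\"org\H{o}--R\'ev\'esz modulus of non-differentiability.
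\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The almost sure behavior of the increments of a Brownian motion $W$ has been understood for a long time. L\'evy \cite{Levy} proved that the modulus of continuity
\[
\omega(h)=\max\{|W_t-W_s| : 0\le s\le t\le 1,\ t-s\le h\}
\]
is asymptotic to $\sqrt{2h\log(1/h)}$ as $h\to0$. Chung, Erd\H{o}s and Sirao \cite{CES} described the upper functions, and Cs\"org\H{o} and R\'ev\'esz \cite{CR1,CR2} extended the theory to long intervals and to the smallest increments. Less is known about the distribution of $\omega(h)$.

After rescaling, the question concerns the \emph{Shepp statistic}
\[
M_T=\max_{0\le s\le T}\ \max_{0\le t\le 1}\,(W_{s+t}-W_s)
\]
and its two-sided version. Zholud \cite{Zholud08} showed that
\begin{equation}\label{eq:zholud}
\prob(M_T>u)=\mathcal H\,T u^2\,\Psi(u)(1+o(1)),\qquad u\to\infty,
\end{equation}
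where $\Psi$ is the standard normal tail, and obtained a Gumbel limit as $T\to\infty$. The constant $\mathcal H$ also enters the centering in that limit. It is defined by a double limit of exponential moments of a two-parameter maximum, and to our knowledge it has not been evaluated.

Our purpose is to determine the distributions of $M_T$ and $\omega(h)$ explicitly, and beyond the first order. We prove four results.
\begin{enumerate}[1)]
\item We compute the exact law of the largest increment over the intervals of length at most one that contain a given point; see Theorem \ref{thm:exact}.
\item We expand $\log\prob(M_T\le u)$ to second order, uniformly in $T\ge0$; see Theorem \ref{thm:shepp}. In particular, $\mathcal H=\sqrt2$.
\item We show that, uniformly in $u\ge1$,
\[
\prob\big(\omega(h)\le u\sqrt h\big)=e^{-x}\big(1+hx(1-x)\big)+o(h),
\qquad x=\frac{2}{\sqrt\pi}\,\frac{ue^{-u^2/2}}{h};
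\]
see Theorem \ref{thm:modulus}. Explicit Gumbel laws for $\omega(h)$ and for the oscillation modulus of the empirical process follow; see Corollary \ref{cor:gumbel}.
\item We find the limit law of the modulus of non-differentiability; see Theorem \ref{thm:nondiff}.
\end{enumerate}
Only the first of these is an exact identity. We do not obtain a closed formula for the law of $\omega(h)$ at a fixed $h$.

\bigskip

If the intervals are required to have length exactly one, the increments form the Slepian process \cite{Slepian}. Shepp \cite{Shepp} expressed the law of its maximum through determinants of non-intersecting paths, and the analog of \eqref{eq:zholud} holds with constant $1$ by Pickands' theorem \cite{Pickands}. Admitting shorter intervals therefore multiplies the tail by $\sqrt2$. In Shepp's picture, each path must now avoid the running maximum of its neighbor, and his determinants no longer apply.

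Shepp statistics have also been studied for random walks \cite{Piterbarg,Zholud09} and for other Gaussian processes \cite{HT,DHJ,TZ}. For fractional Brownian motion with Hurst index below $1/2$, the constant is an explicit multiple of the square of a Pickands constant \cite{HT}. Brownian motion is the critical case: shortening an interval changes the variance and the correlation at the same order, so the two endpoints do not decouple. Limit laws for a different statistic, in which each increment is divided by its standard deviation, were obtained in \cite{SV,Kabluchko}. For the smallest increments, see \cite{CR2} and, for random walks, \cite{CF}.

\bigskip

The proof has two steps. First we restrict to intervals containing the origin, and index the two halves of the path by height instead of time. The shortest such interval on which $W$ rises by $a$ has length $\inf_y(\tau_y+\tau'_{a-y})$, where $\tau$ and $\tau'$ are independent stable subordinators. After a time reversal and an exponential tilt, the Spitzer--Rogozin identity \cite{Spitzer,Rogozin} gives its double Laplace transform. This transform has a double pole and a branch cut. The pole produces the constant $\sqrt2$, while the cut contributes only $O(u^{-1}e^{-u^2})$.

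In the second step we replace the origin by a short interval and subtract. This gives the rate at which a new cluster of large increments begins. The remainder is so small that the law of $M_T$ satisfies a delay recursion in $T$ to second order, and we solve this recursion. Fluctuation identities were used to evaluate cluster constants of other random fields by Hogan and Siegmund \cite{HS}; see also \cite{Aldous}. Passing from short to long intervals is in the spirit of the approximations for scan statistics in \cite{Naus,Haiman}.

\bigskip

Section \ref{sec:def} fixes the notation. The exact formula is stated in Section \ref{sec:exact}. Section \ref{sec:identity} contains an identity for general subordinators, from which the exact formula is derived in Section \ref{sec:proofexact}. The asymptotic theorems are stated in Section \ref{sec:limit}, and their proof is completed in Section \ref{sec:prooflimit}. Section \ref{sec:nondiff}, which does not use the exact formula, treats the modulus of non-differentiability.

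\section{Windows and increments}\label{sec:def}

Let $(W_t)_{t\in\R}$ be a two-sided standard Brownian motion. We write $\phi(u)=e^{-u^2/2}/\sqrt{2\pi}$ and $\Psi(u)=\int_u^\infty\phi$. A \emph{window} is an interval $I=[s,t]$ with $0\le t-s\le1$. It \emph{starts} at $s$ and \emph{ends} at $t$, and its increment is $W(I)=W_t-W_s$.

We treat the one-sided and the two-sided problem together, using a parameter $\kappa\in\{1,2\}$. Set $\|w\|_1=w$ and $\|w\|_2=|w|$ for $w\in\R$.

\begin{defn}[Shepp statistic and modulus of continuity]
For $T\ge0$ and $0<h<1$, let
\begin{align*}
M^{(\kappa)}_T&=\max\{\|W(I)\|_\kappa : I \text{ is a window starting in } [0,T]\},\\
\omega_\kappa(h)&=\max\{\|W_t-W_s\|_\kappa : 0\le s\le t\le 1,\ t-s\le h\}.
\end{align*}
Thus $M_T=M_T^{(1)}$ and $\omega=\omega_2$.
\end{defn}

Let $R(J)=\max_JW-\min_JW$ be the range of $W$ on an interval $J$.

\begin{lm}[Tail bounds]\label{lm:range}
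If $|J|=1$, then for all $v\in\R$ and $u>0$,
\[
\prob(R(J)>v)\le 8\Psi(v)\qquad\text{and}\qquad \Psi(u-v)\le u^{-1}\phi(u)e^{uv}.
\]
\end{lm}

\begin{proof}
The range is the greater of the largest rise and the largest fall. Since $W_t-\min_{[0,t]}W$ is a reflected Brownian motion, each of these has the law of $\max_{[0,1]}|W|$, whose tail is at most $4\Psi$. For the second bound, integrate $\phi(x)\le\phi(u)e^{-u(x-u)}$ over $x>u-v$.
\end{proof}

\section{Windows containing a given point}\label{sec:exact}

\subsection{Exact formula}

Let
\[
S=\max\{W_t-W_{-s} : s,t\ge0,\ s+t\le1\}
\]
be the largest increment over the windows that contain the origin. Equivalently, $S$ is the maximum of additive Brownian motion over a triangle.

\begin{thm}[Exact formula]\label{thm:exact}
For all $u\ge0$,
\begin{equation}\label{eq:exact}
\prob(S>u)=\sqrt2\,u\phi(u)+\sqrt2\Big(1+\frac2\pi\Big)\Psi(u)-2\int_{\sqrt2}^\infty\Psi(ru)\,m(r)\,\dd r,
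\end{equation}
where $m$ is the non-negative integrable function in \eqref{eq:m}.
\end{thm}

We prove this in Section \ref{sec:proofexact}.

\begin{defn}[Definition of $\nu$ and $m$]
On $(\sqrt2,\infty)$, set
\begin{equation}\label{eq:m}
\nu(\dd r)=\frac4\pi\,\frac{\dd r}{(r^2-1)\sqrt{r^2-2}},\qquad
m(r)=\frac{2r\sqrt{r^2-2}}{\pi(r-1)^2(r^2-1)^2}\,\exp\Big(\int\log|r-r'|\,\nu(\dd r')\Big).
\end{equation}
\end{defn}

Direct computation gives
\begin{equation}\label{eq:nu}
\nu\big((\sqrt2,r]\big)=\frac2\pi\arccos\frac1{r^2-1},
\qquad\text{and}\qquad
r\,\nu(\dd r)=\frac4\pi\,\frac{\dd x}{1+x^2}\quad\text{if } x=\sqrt{r^2-2}.
\end{equation}
Hence $\nu$ is a probability measure with mean $2$. By Jensen's inequality the exponential in \eqref{eq:m} is at most $r+2$, so $m(r)=O(r^{-3})$.

\subsection{Windows containing a short interval}

Let $q_\eps(u)$ be the probability that $W(I)>u$ for some window $I\supset[0,\eps]$.

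\begin{cor}\label{cor:short}
Uniformly for $u\ge2$ and $0\le\eps\le u^{-2}$,
\[
q_\eps(u)=\sqrt2\,(1-\eps)\,u\phi(u)+\sqrt2\Big(1+\frac2\pi\Big)\Psi(u)+O\big(u^{-1}e^{-u^2}\big).
\]
\end{cor}

\begin{proof}
For all real $v$,
\begin{equation}\label{eq:allv}
\prob(S>v)=\sqrt2\,v\phi(v)+\sqrt2(1+2/\pi)\Psi(v)+O\big(\Psi(\sqrt2v)\big).
\end{equation}
For $v\ge0$ this follows from \eqref{eq:exact}. For $v<0$ it holds because all terms are bounded and $\Psi(\sqrt2v)\ge1/2$.

By scaling, the largest increment over the windows containing $[0,\eps]$ has the law of $\sqrt\eps\,\xi+\sqrt{1-\eps}\,S$, where $\xi$ is standard normal and independent of $S$. So $q_\eps(u)$ is the expectation of \eqref{eq:allv} at $v=(u-\sqrt\eps\,\xi)/\sqrt{1-\eps}$. For $r>0$,
\[
\E\,\Psi(rv)=\Psi\Big(\frac{u}{\sqrt{\eps+(1-\eps)r^{-2}}}\Big).
\]
At $r=1$ this equals $\Psi(u)$. Differentiating at $r=1$ gives $\E[v\phi(v)]=(1-\eps)u\phi(u)$. At $r=\sqrt2$ it is $O(u^{-1}e^{-u^2/(1+\eps)})$, and $u^2/(1+\eps)\ge u^2-1$.
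\end{proof}

\section{Infimal convolution of two subordinators}\label{sec:identity}

We use the Spitzer--Rogozin identity in the following form; see \cite[Chapter VI]{Bertoin}. If $Y$ is a real L\'evy process, $\overline Y_a=\sup_{[0,a]}Y$, $q>0$ and $\operatorname{Re}z\le0$, then
\begin{equation}\label{eq:spitzer}
q\int_0^\infty e^{-qa}\,\E e^{z\overline Y_a}\,\dd a
=\exp\Big(\int_0^\infty\frac{e^{-qy}}{y}\big(\E e^{zY_y^+}-1\big)\dd y\Big).
\end{equation}

\begin{prop}[Identity for the infimal convolution]\label{prop:identity}
Let $\tau$ and $\tau'$ be independent copies of a subordinator without killing. Fix $\theta>0$, and define $b$ by $\E e^{-\theta\tau_y}=e^{-by}$. Put
\[
\sigma_a=\inf_{0\le y\le a}(\tau_y+\tau'_{a-y}).
\]
Then, for $p>0$,
\begin{equation}\label{eq:identity}
\int_0^\infty e^{-pa}\,\E e^{-\theta\sigma_a}\,\dd a
=\frac1{p+b}\exp\Big(\int_0^\infty\frac{e^{-py}}{y}\Big(e^{-by}-\E e^{-\theta\max(\tau_y,\tau'_y)}\Big)\dd y\Big).
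\end{equation}
\end{prop}

\begin{proof}
Fix $a$. Almost surely, the functions $y\mapsto\tau_y$ and $y\mapsto\tau'_{a-y}$ have no common jump, and no jump at $0$ or $a$. Hence $\sigma_a$ is unchanged if either function is replaced by its left- or right-continuous version. Reversing $\tau'$ on $[0,a]$, we see that $\sigma_a$ has the law of
\[
\inf_{0\le y\le a}(\tau_y+\tau'_a-\tau'_y)=\tau'_a-\overline Y_a,\qquad Y=\tau'-\tau .
\]
Let $\widetilde\prob$ be the law whose density on the paths up to $a$ is $e^{ba-\theta\tau'_a}$, for each $a$. Under $\widetilde\prob$, the process $Y$ is again a L\'evy process, and
\begin{equation}\label{eq:tilt}
\E e^{-\theta\sigma_a}=e^{-ba}\,\widetilde\E e^{\theta\overline Y_a},
\qquad
\E e^{-\theta\min(\tau_y,\tau'_y)}=e^{-by}\,\widetilde\E e^{\theta Y_y^+}.
\end{equation}

Apply \eqref{eq:spitzer} under $\widetilde\prob$ with $q=p+b$. By \eqref{eq:tilt}, $\widetilde\E e^{\theta\overline Y_a}\le e^{ba}$ and $\widetilde\E e^{\theta Y^+_y}\le e^{by}$. Moreover,
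\[
|e^{zx}-1|\le |z|\,\theta^{-1}(e^{\theta x}-1)\qquad\text{for $x\ge0$ and $\operatorname{Re}z\le\theta$.}
\]
Since $q>b$, both sides of \eqref{eq:spitzer} are therefore analytic in $\operatorname{Re}z<\theta$, and they agree there. By monotone convergence they also agree at $z=\theta$. Now insert \eqref{eq:tilt} and use
\[
\E e^{-\theta\min(\tau_y,\tau_y')}+\E e^{-\theta\max(\tau_y,\tau_y')}=2e^{-by}. \qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:exact}}\label{sec:proofexact}

\subsection{The Laplace transform}

Let $\tau_y$ and $\tau'_y$ be the hitting times of $y\ge0$ by the independent Brownian motions $(W_t)_{t\ge0}$ and $(-W_{-s})_{s\ge0}$. They are left-continuous versions of subordinators, with
\[
\prob(\tau_y\le t)=2\Psi(y/\sqrt t),\qquad \E e^{-\tau_y/2}=e^{-y}.
\]
Suppose that $W_t-W_{-s}\ge a$, and let $y$ be the point of $[0,a]$ nearest to $W_t$. Then $\tau_y\le t$ and $\tau'_{a-y}\le s$. Thus $\sigma_a$ is the length of the shortest interval containing $0$ whose increment is at least $a$. By scaling,
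\begin{equation}\label{eq:sigmaS}
\prob(\sigma_a\le t)=\prob(S\ge a/\sqrt t).
\end{equation}

We claim that
\begin{equation}\label{eq:mixture}
4\Psi(v)^2=\int2\Psi(rv)\,\nu(\dd r),\qquad v>0.
\end{equation}
Both sides vanish at infinity. Their derivatives agree, because \eqref{eq:nu} and the classical representation $\Psi(v)=\frac1\pi\int_0^\infty e^{-v^2(1+x^2)/2}\frac{\dd x}{1+x^2}$ give
\[
\int r\phi(rv)\,\nu(\dd r)=\frac4\pi\,\phi(v)\int_0^\infty\frac{e^{-v^2(1+x^2)/2}}{1+x^2}\,\dd x=4\phi(v)\Psi(v).
\]
By \eqref{eq:mixture}, the law of $\max(\tau_y,\tau'_y)$ is the $\nu$-mixture of the laws of $\tau_{ry}$. In particular, $\E e^{-\max(\tau_y,\tau_y')/2}=\int e^{-ry}\nu(\dd r)$. Proposition \ref{prop:identity} with $\theta=1/2$ and $b=1$, together with Frullani's integral, now yields
\begin{equation}\label{eq:transform}
\int_0^\infty e^{-pa}\,\E e^{-\sigma_a/2}\,\dd a=\frac{V(p)}{(p+1)^2},
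\qquad V(p):=\exp\Big(\int\log(p+r)\,\nu(\dd r)\Big).
\end{equation}
With the principal logarithm, $V$ is analytic in $\mathbb C\setminus(-\infty,-\sqrt2]$.

\subsection{The double pole}

\begin{lm}\label{lm:V}
We have $V(-1)=1/\sqrt2$ and $V'(-1)=(1+2/\pi)/\sqrt2$.
\end{lm}

\begin{proof}
The measure $\nu$ is the image of the measure $\frac{2\,\dd t}{\pi\cosh2t}$ on $\R$ under $r=\sqrt2\cosh t$. Let $f$ be harmonic in a neighborhood of the strip $|\operatorname{Im}z|\le\pi/4$, of at most linear growth, with $f(\bar z)=f(z)$. The Poisson formula for the strip reads
\[
f(0)=\int_\R f\Big(t+\frac{\pi\ii}4\Big)\frac{2\,\dd t}{\pi\cosh2t}.
\]
We apply it to $\log|\cosh z|^2$ and to $\log|\cosh(z/2)|^2$, both of which vanish at $0$. At $z=t+\pi\ii/4$,
\[
|\cosh z|^2=\frac{\cosh 2t}2=\frac{r^2-1}2,\qquad
\Big|\cosh\frac z2\Big|^2=\frac{\cosh t+\cos(\pi/4)}2=\frac{r+1}{2\sqrt2}.
\]
Hence $\int\log(r^2-1)\,\dd\nu=\log2$ and $\int\log(r+1)\,\dd\nu=\log(2\sqrt2)$. Subtracting gives $V(-1)=1/\sqrt2$. Finally,
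\[
\frac{V'(-1)}{V(-1)}=\int\frac{1+r}{r^2-1}\,\nu(\dd r)
=\frac2\pi\int_\R\frac{\dd t}{\cosh^22t}+\frac4\pi\int_0^\infty\frac{\dd x}{(1+x^2)^2}=\frac2\pi+1. \qedhere
\]
\end{proof}

\subsection{Completion of the proof}

Since $\nu$ is a probability measure, $0<\arg V<\pi$ in the upper half plane. The density of $\nu$ lies in $L^{3/2}$ and $\nu$ has finite mean, so $V$ extends continuously to the real line from above. By \eqref{eq:nu}, for $r>\sqrt2$,
\[
\operatorname{Im}V(-r+\ii0)=|V(-r+\ii 0)|\,\sin\Big(2\arccos\frac1{r^2-1}\Big)=\pi(r-1)^2m(r),
\]
while $V$ is real on $(-\sqrt2,\infty)$. The Nevanlinna representation of $V$ is therefore
\[
V(p)=c_0+c_1p+\int_{\sqrt2}^\infty\Big(\frac r{1+r^2}-\frac1{p+r}\Big)(r-1)^2m(r)\,\dd r
\]
for some real $c_0$ and $c_1$. Subtracting the first-order Taylor polynomial at $p=-1$ gives
\[
\frac{V(p)}{(p+1)^2}=\frac{V(-1)}{(p+1)^2}+\frac{V'(-1)}{p+1}-\int_{\sqrt2}^\infty\frac{m(r)}{p+r}\,\dd r .
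\]
The function $a\mapsto\E e^{-\sigma_a/2}$ is continuous by \eqref{eq:sigmaS}. Inverting \eqref{eq:transform}, we get for all $a>0$
\begin{equation}\label{eq:inverted}
\E e^{-\sigma_a/2}=V(-1)\,ae^{-a}+V'(-1)\,e^{-a}-\int_{\sqrt2}^\infty e^{-ra}m(r)\,\dd r.
\end{equation}

By \eqref{eq:sigmaS}, the left side is the image of the function $u\mapsto\prob(S\ge u)$ under the transform
\[
f\longmapsto\frac{a^2}2\int_0^\infty e^{-a^2t/2}f(t^{-1/2})\,\dd t .
\]
This transform sends $2\Psi(ru)$ to $e^{-ra}$. Differentiating in $r$ shows that it sends $2u\phi(u)$ to $ae^{-a}$. By \eqref{eq:inverted}, Lemma \ref{lm:V} and uniqueness of Laplace transforms, \eqref{eq:exact} holds for almost every $u$. Its left side is right-continuous and its right side is continuous, so it holds for all $u\ge0$. \qed

\section{Limit theorems for the modulus of continuity}\label{sec:limit}

For $\kappa\in\{1,2\}$, set
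\begin{equation}\label{eq:Lambda}
\Lambda=\Lambda(u)=\kappa\sqrt2\,u\phi(u)=\frac{\kappa}{\sqrt\pi}\,ue^{-u^2/2}.
\end{equation}

\subsection{Statements}

\begin{thm}[Shepp statistic]\label{thm:shepp}
There are constants $C$ and $u_0$ such that for all $u\ge u_0$ and $T\ge0$,
\[
\Big|\log\prob\big(M^{(\kappa)}_T\le u\big)+T\Lambda(1+\Lambda)\Big|\le Cu^{-1/3}\Lambda\,(1+T\Lambda).
\]
\end{thm}

The proof occupies Section \ref{sec:prooflimit}. Take $\kappa=1$, fix $T>0$ and let $u\to\infty$. Since $u\phi(u)\sim u^2\Psi(u)$, we recover \eqref{eq:zholud} together with its constant.

\begin{cor}[Zholud's constant]
The constant in \eqref{eq:zholud} is $\mathcal H=\sqrt2$.
\end{cor}

From now on $L=\log(1/h)$.

\begin{thm}[Modulus of continuity]\label{thm:modulus}
There is a constant $C$ such that for all $0<h\le1/2$ and $u\ge1$, with $x=\Lambda(u)/h$,
\[
\Big|\prob\big(\omega_\kappa(h)\le u\sqrt h\big)-e^{-x}\big(1+hx(1-x)\big)\Big|\le ChL^{-1/6}.
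\]
\end{thm}

In particular, the simpler approximation $e^{-x}$ has a uniform error of exact order $h$.

We say that a random variable is Gumbel if its distribution function is $\exp(-e^{-y})$. The second part of the next result concerns the oscillation modulus studied by Stute \cite{Stute}.

\begin{cor}[Gumbel laws]\label{cor:gumbel}
As $h\to0$,
\[
\sqrt{\frac{2L}{h}}\;\omega(h)-2L-\frac12\log\frac{8L}{\pi}
\]
converges in distribution to a Gumbel variable. The same is true if $\omega$ is replaced by the modulus of continuity of the uniform empirical process of $n$ points, provided that $h=h_n\to0$ and $nh_n/(\log n)^3\to\infty$.
\end{cor}

\begin{proof}
If $\kappa=2$ and $u\sqrt{2L}=2L+\frac12\log(8L/\pi)+y$, then $x\to e^{-y}$. This proves the first claim. By \cite{KMT}, the empirical process can be coupled with the bridge $W_t-tW_1$ so that their uniform distance is $O_\prob(n^{-1/2}\log n)$. Its modulus then differs from $\omega(h)$ by $O_\prob(h+n^{-1/2}\log n)$, which is $o_\prob(\sqrt{h/L})$.
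\end{proof}

\subsection{Proof of Theorem \ref{thm:modulus}}

Call a window $I$ \emph{high} if $\|W(I)\|_\kappa>u$. Define
\[
F(T)=\prob(\text{no high window starts in }[0,T]),\qquad
G(T)=\prob(\text{no high window lies in }[0,T]),
\]
with $G(T)=1$ for $T\le0$. Then $F(T)=\prob(M_T^{(\kappa)}\le u)$, and by scaling $G(1/h)=\prob(\omega_\kappa(h)\le u\sqrt h)$. We show in Lemma \ref{lm:FG} below that $G(T)=F(T-1)(1+O(u^{-2}\Lambda))$ for large $u$, uniformly in $T\ge1$.

We may assume that $h$ is small. Suppose first that $u\ge\sqrt L$. Then $\Lambda=hx$ is small, and Theorem \ref{thm:shepp} with $T=1/h-1$ gives
\[
G(1/h)=e^{-x+y},\qquad y=hx(1-x)+O\big(L^{-1/6}hx(1+x)\big).
\]
Here $|y|\le C\Lambda(1+x)\le(1+x)/2$. Hence $e^{-x}|e^y-1-y|\le y^2e^{|y|-x}=O(h^2)$. Since $x(1+x)e^{-x}$ is bounded, the estimate follows.

Now suppose that $1\le u\le\sqrt L$. As $\Lambda$ is decreasing on $[1,\infty)$, we have $x\ge h^{-1/2}$, so the approximating function is $O(h^2)$. The probability is at most its value at $u=\sqrt L$, where it is bounded by $e^{(1-x)/2}=O(h^2)$. \qed

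\section{Proof of Theorem \ref{thm:shepp}}\label{sec:prooflimit}

In this section $u$ is large and all implied constants are absolute. Put
\[
\eps=1/\lceil u^2\rceil,\qquad \delta=u^{-1/3}.
\]
Then $\eps\Lambda$ is of order $u^{-1}\phi(u)$, and $\eps\Lambda^2$ is of order $e^{-u^2}$. We use the events
\begin{align*}
A&=\{\text{some high window starts in }[0,\eps]\},\\
B&=\{\text{some high window contains }[-\delta,0]\},\\
Z(J)&=\{\text{some high window ends in }J\},\\
D&=\{\text{some high window contains the point $\eps$, but none contains }[0,\eps]\}.
\end{align*}
Note that $D\subset A$. The exact formula is used only to compute $\prob(D)$.

\subsection{Local estimates}

\begin{lm}\label{lm:local}
Let $J$ be an interval with $|J|\ge\eps$.
\begin{enumerate}[(a)]
\item The probability that some high window starts or ends in $J$ is $O(|J|\Lambda)$.
\item If $J\subset(-\infty,\eps]$, then $\prob(A\cap Z(J))=O(|J|\,\eps\Lambda^2)$.
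\item $\prob(A\cap B)=O(\delta\eps\Lambda)$ and $\prob\big(A\cap B\cap Z([-1,-\delta])\big)=O(\delta\eps\Lambda^2)$.
\item $\prob(D)=\eps\Lambda+O(\delta\eps\Lambda^2)$.
\end{enumerate}
\end{lm}

The proof is postponed to Subsection \ref{sec:prooflocal}. We first compare $F$ and $G$.

\begin{lm}\label{lm:FG}
For all $T$ we have $G(T)=G(T-1)(1+O(\Lambda))$. For $T\ge1$ we have $G(T)=F(T-1)(1+O(\eps\Lambda))$.
\end{lm}

\begin{proof}
The event $Z([T-1,T])$ is independent of the increments before time $T-2$. So Lemma \ref{lm:local}(a) gives
\[
0\le G(T-1)-G(T)\le C\Lambda\,G(T-2).
\]
If $4C\Lambda\le1$, induction on $\lceil T\rceil$ gives $G(T)\ge(1-2C\Lambda)G(T-1)$. This is the first claim.

If no high window starts in $[0,T-1]$, then every high window in $[0,T]$ lies in $[T-1,T]$. By independence and Lemma \ref{lm:range},
\[
0\le F(T-1)-G(T)\le8\Psi(u)\,G(T-1)=O(\eps\Lambda)\,G(T). \qedhere
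\]
\end{proof}

\subsection{A delay recursion}

\begin{prop}[Delay recursion]\label{prop:delay}
We have
\begin{align}
F(T)-F(T+\eps)&=\eps\Lambda+O(\delta\eps\Lambda) &&\text{for }\delta\le T\le3,\label{eq:rec1}\\
F(T)-F(T+\eps)&=\eps\Lambda\,G(T)+O\big(\delta\eps\Lambda^2\,G(T-2)\big) &&\text{for }T\ge2.\label{eq:rec2}
\end{align}
\end{prop}

\begin{proof}
Let $N$ be the event that no high window starts in $[-T,0]$. By stationarity of the increments,
\[
F(T)-F(T+\eps)=\prob(A\cap N).
\]

Let $\delta\le T\le3$. On $(A\cap N)\setminus D$, either a high window ends in $[0,\eps]$, or a high window contains $[0,\eps]$ and starts before $-T$. On $D\setminus N$, a high window ends in $[-T,\eps]$. Hence the symmetric difference of $A\cap N$ and $D$ is contained in $A\cap(B\cup Z([-3,\eps]))$. Parts (b), (c) and (d) of Lemma \ref{lm:local} give \eqref{eq:rec1}.

Now let $T\ge2$. For $0\le t\le2$, let $Q_t$ be the event that no high window lies in $[-T,-t]$. These events increase with $t$, and $\prob(Q_t)=G(T-t)$. The event $Q_2$ is independent of the increments after time $-2$. Those increments determine $A$, $B$, and $Z(J)$ for $J\subset[-1,\eps]$.

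Outside $Z([0,\eps])$, a high window starting in $[-T,0]$ either lies in $[-T,0]$ or contains $[0,\eps]$, and a high window starting in $(0,\eps]$ contains $\eps$. Hence $A\cap N$ and $D\cap Q_0$ coincide outside $Z([0,\eps])$. Both are contained in $A\cap Q_2$, so Lemma \ref{lm:local}(b) gives
\begin{equation}\label{eq:step1}
\prob(A\cap N)=\prob(D\cap Q_0)+O\big(\eps^2\Lambda^2G(T-2)\big).
\end{equation}

It remains to decouple $D$ from $Q_0$. Define $D'$ in the same way as $D$, but using only the windows that start at or after $-\delta$. Then $D\subset D'\subset A$ and $D'\setminus D\subset A\cap B$. The event $D'$ is independent of $Q_\delta$, and $D'\setminus D$ is independent of $Q_1$. Identifying events with their indicators, we obtain
\begin{equation}\label{eq:cov}
\Cov(D,Q_0)=\Cov(D'\setminus D,\ Q_1\setminus Q_\delta)-\Cov(D,\ Q_\delta\setminus Q_0).
\end{equation}
Moreover,
\[
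Q_1\setminus Q_\delta\subset Q_2\cap Z([-1,-\delta]),\qquad Q_\delta\setminus Q_0\subset Q_2\cap Z([-\delta,0]).
\]
We bound each covariance by the probability of the intersection plus the product of the probabilities. The absolute value of \eqref{eq:cov} is then at most $G(T-2)$ times
\begin{multline*}
\prob\big(A\cap B\cap Z([-1,-\delta])\big)+\prob(A\cap B)\,\prob\big(Z([-1,-\delta])\big)\\
+\prob\big(A\cap Z([-\delta,0])\big)+\prob(A)\,\prob\big(Z([-\delta,0])\big).
\end{multline*}
By Lemma \ref{lm:local}, each of the four terms is $O(\delta\eps\Lambda^2)$. Together with \eqref{eq:step1} and Lemma \ref{lm:local}(d), this proves \eqref{eq:rec2}.
\end{proof}

\subsection{Completion of the proof}

Let $T\ge2$. By Lemma \ref{lm:FG}, both $G(T-2)$ and $F(T-1)$ equal $F(T)(1+O(\Lambda))$, and $G(T)=F(T-1)(1+O(\eps\Lambda))$. Dividing \eqref{eq:rec2} by $F(T)$ and taking the logarithm gives
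\begin{equation}\label{eq:hazard}
\log\frac{F(T)}{F(T+\eps)}=\eps\Lambda\,\frac{F(T-1)}{F(T)}+O(\delta\eps\Lambda^2).
\end{equation}
The right side is $\eps\Lambda+O(\eps\Lambda^2)$. Summing over $1/\eps$ consecutive steps, we find that $F(T-1)/F(T)=1+\Lambda+O(\Lambda^2)$ for $T\ge3$. We substitute this back into \eqref{eq:hazard} and get
\begin{equation}\label{eq:hazard2}
\log\frac{F(T)}{F(T+\eps)}=\eps\Lambda(1+\Lambda)+O(\delta\eps\Lambda^2),\qquad T\ge3.
\end{equation}

By Lemma \ref{lm:local}(a), $1-F(\delta+\eps)=O(\delta\Lambda)$. Adding the increments \eqref{eq:rec1}, we obtain
\[
-\log F(T)=T\Lambda(1+\Lambda)+O(\delta\Lambda)\qquad\text{for }T\in\eps\mathbb Z\cap[0,3].
\]
Summing \eqref{eq:hazard2} now proves the theorem for every non-negative $T\in\eps\mathbb Z$. Since $F$ is monotone, the other values of $T$ cost an additional error $O(\eps\Lambda)$. \qed

\subsection{Proof of Lemma \ref{lm:local}}\label{sec:prooflocal}

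\subsubsection*{Proof of (a) and (b)}

Let $R_-$, $R_0$ and $R_+$ be the ranges of $W$ on $[-1,0]$, $[0,\eps]$ and $[\eps,1+\eps]$. They are independent, and
\[
A\subset\{R_0+R_+>u\},\qquad Z([0,\eps])\subset\{R_-+R_0>u\}.
\]
Given $R_0$, the two events on the right are independent. By Lemma \ref{lm:range}, each has conditional probability $O(\eps\Lambda e^{uR_0})$. Since $\eps\le u^{-2}$, scaling gives $\E e^{2uR_0}=O(1)$. Therefore $A$ and $Z([0,\eps])$ have probability $O(\eps\Lambda)$, and their intersection has probability $O(\eps^2\Lambda^2)$.

Covering $J$ by intervals of length $\eps$ proves (a). Part (b) follows as well, because $A$ is independent of the windows that end in $(-\infty,0]$.

\subsubsection*{Proof of (c)}

Consider any family of Gaussian variables $\sum_i\pm c_iW(I_i)$, where $I_i\subset[-2,2]$, $c_i\ge0$ and $\sum_ic_i=1$. Its supremum is at most $R([-2,2])$, whose mean we call $C_0$. Whatever the signs, the variance of a member is at most $\int(\sum_ic_i\mathbf 1_{I_i})^2$. If all variances are at most $v$, then the Borell--TIS inequality \cite[Theorem 2.1.1]{AT} bounds the probability that the supremum exceeds $u>C_0$ by
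\[
\exp\big(-(u-C_0)^2/(2v)\big).
\]

On $A\cap B$ there are high windows $I_2\supset[-\delta,0]$ and $I_3\subset[0,2]$. They overlap in length at most $1-\delta$. With the weights $(1/2,1/2)$ we may take $v=1-\delta/2$, so
\[
\prob(A\cap B)\le\exp\Big(-\frac{u^2}2-\frac{u^{5/3}}4+O(u)\Big)=O(\delta\eps\Lambda).
\]

On $Z([-1,-\delta])$ there is also a high window $I_1\subset[-2,-\delta]$. Put $\alpha=|I_1\cap I_2|$ and $\beta=|I_2\cap I_3|$, so that $\alpha+\beta\le1-\delta$. Give $I_1,I_2,I_3$ the weights $1-\delta\alpha$, $\delta$, $1-\delta\beta$. The sum of the weights is at least $2+\delta^2$. The variance is at most
\[
(1-\delta\alpha)^2+\delta^2+(1-\delta\beta)^2+2\delta\alpha(1-\delta\alpha)+2\delta\beta(1-\delta\beta)
=2+\delta^2(1-\alpha^2-\beta^2).
\]
After normalizing the weights, we may take $v=1/(2+\delta^2)$. Hence
\[
\prob\big(A\cap B\cap Z([-1,-\delta])\big)\le\exp\Big(-u^2-\frac{u^{4/3}}2+O(u)\Big)=O(\delta\eps\Lambda^2).
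\]

\subsubsection*{Proof of (d)}

A window containing $[0,\eps]$ contains the point $\eps$. For $\kappa=1$, Corollary \ref{cor:short} thus gives
\[
\prob(D)=q_0(u)-q_\eps(u)=\sqrt2\,\eps u\phi(u)+O\big(u^{-1}e^{-u^2}\big).
\]
For $\kappa=2$, symmetry shows that $\prob(D)$ differs from $2(q_0(u)-q_\eps(u))$ by at most the probability that two windows $I$ and $I'$ through a given point satisfy $W(I)>u$ and $W(I')<-u$. Taking this point to be $0$, we then have
\[
2u<W(I)-W(I')\le R([-1,0])+R([0,1]).
\]
Applying Lemma \ref{lm:range} to the two ranges in turn bounds this probability by $64\Psi(\sqrt2u)=O(u^{-1}e^{-u^2})$. In both cases the error is $O(\delta\eps\Lambda^2)$. \qed

\section{Modulus of non-differentiability}\label{sec:nondiff}

\subsection{Limit theorem}

Cs\"org\H{o} and R\'ev\'esz \cite{CR2} proved that
\[
\mu(h)=\min_{0\le s\le1-h}\ \max_{0\le t\le h}|W_{s+t}-W_s|
\]
is almost surely asymptotic to $\sqrt{\pi^2h/(8L)}$, where $L=\log(1/h)$. Its fluctuations are as follows.

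\begin{thm}[Modulus of non-differentiability]\label{thm:nondiff}
As $h\to0$,
\[
\frac{\pi^2h}{8\mu(h)^2}-L-2\log L-\log\frac{32}{\pi^3}
\]
converges in distribution to a Gumbel variable.
\end{thm}

Put $\lambda=\pi^2/8$. Given $\ell>0$, call a time $s$ \emph{flat} if $|W_{s+t}-W_s|\le1$ for all $0\le t\le\ell$. Let $P_K$ be the probability that $[0,K]$ contains a flat time.

\begin{lm}\label{lm:flat}
For each $K>0$, the limit $c(K)=\lim_{\ell\to\infty}P_K/(\ell e^{-\lambda\ell})$ exists, and
\[
\frac\pi2K\le c(K)\le\frac\pi2K+\frac4\pi .
\]
\end{lm}

\subsection{Proof of Theorem \ref{thm:nondiff}}

Fix $y\in\R$, and define $\ell$ and $T$ by
\[
\lambda\ell=L+2\log L+\log(32/\pi^3)+y,\qquad T=\ell(1-h)/h.
\]
By scaling, the variable in the theorem is less than $y$ with the same probability that $[0,T]$ contains no flat time. With $\rho=\ell e^{-\lambda\ell}$, we have $\frac\pi2T\rho\to e^{-y}$.

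Fix $K\ge1$, and let $n$ be $\lfloor T/K\rfloor$ or $\lceil T/K\rceil$. Let $A_j$ be the event that $[jK,(j+1)K]$ contains a flat time, for $0\le j<n$. Write $i\sim j$ if $|i-j|\le\ell/K+1$. Each $A_j$ is independent of the family $\{A_i:i\not\sim j\}$. The Chen--Stein bound \cite[Theorem 1]{AGG} gives
\begin{equation}\label{eq:chenstein}
\big|\prob(\text{no $A_j$ occurs})-e^{-nP_K}\big|\le\sum_{i\sim j}P_K^2+\sum_{i\sim j,\ i\ne j}\prob(A_i\cap A_j).
\end{equation}
By Lemma \ref{lm:flat}, $nP_K\to\frac{2c(K)}{\pi K}e^{-y}$, and the first sum tends to zero. For adjacent blocks,
\[
\prob(A_0\cap A_1)=2P_K-P_{2K}\le(8/\pi+o(1))\rho .
\]
For $j\ge2$, the event $A_j$ forces the range of $W$ on $[\max(K+\ell,(j+1)K),\,jK+\ell]$ to be at most $2$. This range is independent of $A_0$, and the interval has length $\min((j-1)K,\ell-K)$. Cutting it into unit intervals gives
\[
\prob(A_0\cap A_j)\le CP_K\,e^{-c_1\min((j-1)K,\,\ell-K)}
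\]
with absolute constants $C,c_1>0$. Since $c(K)e^{-c_1K}$ is bounded, the second sum in \eqref{eq:chenstein} has upper limit $O(e^{-y}/K)$ as $h\to0$. The two choices of $n$ bound the required probability from both sides. Letting $K\to\infty$ shows that it tends to $\exp(-e^{-y})$. \qed

\subsection{Proof of Lemma \ref{lm:flat}}

Every interval $[s,s+\ell]$ with $0\le s\le K$ contains $[K,\ell]$. Let $d=\ell-K$ and $R=R([K,\ell])$, and let $w$ be the average of the minimum and the maximum of $W$ on $[K,\ell]$. Set
\[
\beta_t=W_{K-t}-w,\qquad\beta'_t=W_{\ell+t}-w,\qquad t\ge0.
\]
Given $(R,\beta_0,\beta'_0)$, these are independent Brownian motions. For $0\le t\le K$, the time $K-t$ is flat if and only if
\begin{equation}\label{eq:flat}
|\beta_t|\le1-R/2,\qquad\max_{[0,t]}|\beta-\beta_t|\le1,\qquad\max_{[0,K-t]}|\beta'-\beta_t|\le1.
\end{equation}
In particular, we need $R\le2$.

We compute the law of $(R,\beta_0,\beta_0')$ by Feller's method \cite{Feller}. At time $d$, the minimum $a$, the maximum $b$ and the endpoint $z$ of a Brownian motion have joint density
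\[
-\partial_a\partial_b\Big[\frac2r\sum_{k\ge1}e^{-k^2\pi^2d/(2r^2)}\sin\frac{-k\pi a}{r}\,\sin\frac{k\pi(z-a)}r\Big],\qquad r=b-a.
\]
The change of variables to $r$, $x=-(a+b)/2$ and $x'=z+x$ has Jacobian one. As $d\to\infty$, the leading term comes from $k=1$, with both derivatives acting on the exponential. Hence $(R,\beta_0,\beta_0')$ has density
\[
\frac{2\pi^4d^2}{r^7}\,e^{-\pi^2d/(2r^2)}\Big(\cos\frac{\pi x}r\,\cos\frac{\pi x'}r+O(d^{-1})\Big),
\]
uniformly for $0<r\le2$ and $|x|,|x'|<r/2$. Integration gives $\prob(R\le2)\sim2de^{-\lambda d}$. Conditionally on $R\le2$, we have $R\to2$, and $\beta_0,\beta_0'$ converge in law to independent variables with density $\frac\pi4\cos\frac{\pi x}2$ on $(-1,1)$. We use $\prob_*$ and $\E_*$ for the resulting limit law of $(R,\beta,\beta')$.

Let $\mathcal E\subset[0,2]\times C[0,K]^2$ be the set of triples that satisfy \eqref{eq:flat} for some $t\in[0,K]$. It is closed. Let $\zeta$ and $\zeta'$ be the times at which $\beta$ and $\beta'$ hit $\{-1,1\}$. Let $g$ be the last zero of $\beta$ before $\min(\zeta,K)$, with $g=-\infty$ if there is none. Under $\prob_*$ we have $R=2$, and so, up to a null set,
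\[
\mathcal E=\{g+\zeta'>K\}.
\]
On this event, the last two inequalities in \eqref{eq:flat} are strict for $t$ near $g$. Also, $\beta$ almost surely takes both signs in every neighborhood of $g$, because $0$ is not a local extreme value. Every path close enough to $\beta$ therefore has a zero near $g$, and the triple is an interior point of $\mathcal E$. Thus $\prob_*(\partial\mathcal E)=0$, and
\[
c(K)=2e^{\lambda K}\,\prob_*(g+\zeta'>K).
\]

The density $\frac\pi4\cos\frac{\pi x}2$ is the principal Dirichlet eigenfunction on $(-1,1)$. Under $\prob_*$, the times $\zeta$ and $\zeta'$ are therefore exponential with rate $\lambda$, and $\beta_t$ has this same density given $\zeta>t$. In particular, $c(K)=2\,\E_*e^{\lambda g}$. Let $g_\infty$ be the last zero of $\beta$ before $\zeta$, again $-\infty$ if there is none. By the Markov property, for $t\ge0$,
\[
\prob_*(g_\infty>t)=e^{-\lambda t}\int_{-1}^1(1-|x|)\,\frac\pi4\cos\frac{\pi x}2\,\dd x=\frac2\pi\,e^{-\lambda t}.
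\]
On $\{g_\infty\le K\}$ we have $g=g_\infty$, so this event contributes $2\lambda K/\pi=\pi K/4$ to $\E_*e^{\lambda g}$. Since $g\le K$, its complement contributes between $0$ and $2/\pi$. \qed

\end{document}
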